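\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Sharp versions of two theorems of Lutz and Stull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\Pd}{\dim_{\mathrm{p}}}
\newcommand{\Bd}{\overline{\dim}_{\mathrm{B}}\,}
\newcommand{\spt}{\operatorname{spt}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
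\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
Let $K \subset \R^{n}$ be an arbitrary set with Hausdorff dimension $s$ and packing dimension $t$. Lutz and Stull, and then Orponen, proved that $K$ satisfies Marstrand's projection theorem if $s = t$. This paper removes the hypothesis $s = t$. Almost every projection of $K$ to an $m$-plane has Hausdorff dimension at least $\min\{s,m\} - (t - s)$, and for $m = 1$ and $s < 1$ at least
\[ s - \frac{2s}{1 + s}(t - s). \]
Under the continuum hypothesis, the bounds are optimal for all $s,t,n$ when $m = 1$, and for all $m$ when $s \geq m$.

It is also shown that the Falconer--Howroyd formula for the packing dimension of projections holds for every set, and that Davies's counterexample to Marstrand's theorem cannot be constructed in ZFC.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

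This paper studies how badly Marstrand's projection theorem can fail for a set of which nothing is known except its Hausdorff and packing dimensions. For $0 < m < n$, let $G(n,m)$ be the Grassmannian of $m$-dimensional subspaces of $\R^{n}$, let $\gamma_{n,m}$ be its invariant probability measure, and let $\pi_{V}$ be the orthogonal projection to $V \in G(n,m)$. Marstrand \cite{Mar} and Mattila \cite{Mat75} proved that every analytic set $K \subset \R^{n}$ satisfies
\begin{equation}\label{MM} \Hd \pi_{V}(K) = \min\{\Hd K,m\} \qquad \text{for $\gamma_{n,m}$ a.e. } V. \end{equation}
Assuming the continuum hypothesis (CH), Davies \cite{Da} found a $1$-dimensional planar set all of whose projections are $0$-dimensional. Two substitutes for \eqref{MM} survive for general sets. They are due to Lutz and Stull \cite{LS} for $m = 1$, and to Orponen \cite{O} for all $m$.

\begin{thm}[Lutz--Stull, Orponen]\label{t:LS} Let $K \subset \R^{n}$ be any set.
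\begin{enumerate}
\item If $\Hd K = \Pd K$, then \eqref{MM} holds.
\item $\Pd \pi_{V}(K) \geq \min\{\Hd K,m\}$ for $\gamma_{n,m}$ a.e. $V$.
\end{enumerate}
\end{thm}

Later work has enlarged the class of sets in (1). Stull \cite{St} introduced sets with \emph{optimal oracles}, and proved \eqref{MM} for them in the plane. Fiedler and Stull \cite{FS} and Fiedler and Jing \cite{FJ} added exceptional set estimates and higher dimensions. In the other direction, Stull \cite{St} and Richter \cite{Ri} constructed variants of Davies's example with dimension $1 + \sigma$ and $\sigma$-dimensional projections. The positive results just listed give conditions under which no dimension is lost. As for the size of the loss in general, the best information I know of is implicit in \cite{O}: the proof there bounds it by $6(\Pd K - \Hd K)$.

For $0 \leq s \leq t \leq n$, write
\[ \Phi_{m}(s,t) := \begin{cases} s - \dfrac{2s}{1 + s}(t - s), & \text{if } m = 1 \text{ and } s < 1, \\[2mm] \min\{s,m\} - (t - s), & \text{otherwise.} \end{cases} \]
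Here is the main result. Its case $s = t$ is Theorem \ref{t:LS}(1).

\begin{thm}\label{t:main} Let $0 < m < n$, and let $K \subset \R^{n}$ be any set. Write $s = \Hd K$ and $t = \Pd K$. Then
\[ \Hd \pi_{V}(K) \geq \Phi_{m}(s,t) \qquad \text{for $\gamma_{n,m}$ a.e. } V \in G(n,m). \]
\end{thm}

\begin{thm}\label{t:sharp} Assume CH. Let $0 < m < n$ and $0 < s \leq t \leq n$, and suppose that $m = 1$ or $s \geq m$. Then there is a set $K \subset \R^{n}$ with $\Hd K = s$, $\Pd K = t$, and
\[ \Hd \pi_{V}(K) \leq \max\{\Phi_{m}(s,t),0\} \qquad \text{for every } V \in G(n,m). \]
\end{thm}

Since CH is consistent with ZFC, no better bound is provable in these cases. In particular the problem is settled for projections to lines, the setting of \cite{LS}. For example, if $0 < s \leq 1$, then projections to lines are forced to have positive dimension exactly when $t < (1 + 3s)/2$.

I do not know the optimal bound when $m \geq 2$ and $s < m$. That case contains the Kakeya problem: by Lemma \ref{l:build} below, a Besicovitch set of upper box dimension $t$ in $\R^{m + 1}$ gives, under CH, a set with $\Hd K \geq 1$ and $\Pd K \leq t$ whose projections to hyperplanes are all $0$-dimensional.

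I turn to Theorem \ref{t:LS}(2). For analytic sets, Falconer and Howroyd \cite{FH2} showed that $\Pd \pi_{V}(K)$ almost surely equals the \emph{packing dimension profile} $\Pd^{m} K$; see Definition \ref{d:profile}. Orponen \cite{O} raised the question of bounds of this type for arbitrary sets. In fact the exact formula remains true.

\begin{thm}\label{t:packing} Let $0 < m < n$, and let $K \subset \R^{n}$ be any set. Then $\Pd \pi_{V}(K) = \Pd^{m} K$ for $\gamma_{n,m}$ a.e. $V$. In particular, with $s = \Hd K$ and $t = \Pd K$,
\begin{equation}\label{FH} \Pd \pi_{V}(K) \geq \max\left\{\min\{s,m\}, \frac{t}{1 + (1/m - 1/n)t} \right\} \qquad \text{for $\gamma_{n,m}$ a.e. } V. \end{equation}
\end{thm}

Finally, Orponen \cite{O} asked whether CH is needed for counterexamples to \eqref{MM}, and Slaman \cite[Problem 7.1]{Open} asked whether Davies's example can be obtained in ZFC. Consider the following statement.
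\begin{itemize}
\item[(ME)] For every countable family of subsets of $[0,1]$, Lebesgue measure extends to a measure on a $\sigma$-algebra containing the family.
\end{itemize}
Carlson \cite{Ca} proved that if ZFC is consistent, then so is ZFC + (ME).

\begin{thm}\label{t:ME} Assume \textup{(ME)}. For every $K \subset \R^{n}$, the planes $V \in G(n,m)$ with $\Hd \pi_{V}(K) < \min\{\Hd K,m\}$ form a set of inner $\gamma_{n,m}$ measure zero. \end{thm}

So the answer to Slaman's question is negative, and Theorem \ref{t:sharp} requires some axiom beyond ZFC. I do not know if ZFC yields a set for which the exceptional planes have positive \emph{outer} measure.

\subsection{Notation} Balls $B(x,r)$ and neighbourhoods $A(r)$ are closed, and $N(A,r)$ is the least number of $r$-balls covering $A$. The push-forward of a measure $\mu$ under a map $f$ is $f\mu$. I regard $\gamma_{n,m}$ as an outer measure, and use the metric $\|\pi_{V} - \pi_{W}\|$ on $G(n,m)$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $n$ and on fixed parameters. Most objects will depend on a scale $\delta$ which tends to zero along a sequence. Then $A \lessapprox B$ means $A \leq \delta^{-o(1)}B$, uniformly in the points, planes and radii involved, and $A \approx B$ means $A \lessapprox B \lessapprox A$.

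\subsection{Proof outlines} Pigeonholing, as in \cite{O}, reduces Theorem \ref{t:main} to the following problem. A set $P$ is at most $t$-dimensional at all scales between $\delta$ and $1$. For many planes $V$, it has an $s$-dimensional subset, depending on $V$, whose projection to $V$ is at most $u$-dimensional at scale $\delta$. How small can $u$ be? Under CH the reduction can be reversed, so Theorem \ref{t:sharp} only needs examples at one scale. The bound $u \geq \min\{s,m\} - (t - s)$ follows from an $L^{2}$ argument at a well-chosen scale, in the spirit of the high-low method \cite{GSW}.

The main work concerns lines and $s < 1$, where one may assume $n = 2$. The case $u = 0$ is the Furstenberg set theorem of Ren and Wang \cite{RW}. For $u > 0$, the subsets may be concentrated along the fibres of the projection, and that theorem does not apply directly. The closest earlier tools are the two-ends estimates of Demeter and Wang \cite{DW} and Wang and Wu \cite{WW}, but I take a different route. Following an idea of Cohen, Pohoata and Zakharov \cite{CPZ}, the point-line pairs are encoded by a branching function of three variables. This function turns out to be differentiable at almost every point of the relevant face of its domain. At such a point the configuration is nearly Ahlfors regular, and \cite{RW} gives an inequality between the three partial derivatives. A monotone quantity then converts these local inequalities into a statement about a \emph{sumset of scales}. The sumset is estimated by a weighted version of an inequality of Mann \cite{Mann} from additive number theory.

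For Theorem \ref{t:packing}, any finite set splits into a part of small capacity, and a part of which only a fraction $\delta^{\epsilon}$ can have a small projection in a typical direction. After $O(1/\epsilon)$ repetitions, only parts of small capacity are left. Only finitely many planes are selected in this process, so no measurability is needed.

\section{Discretising the problem}

\begin{definition}[Admissible triples]\label{d:adm} Let $0 < s \leq t \leq n$ and $u \geq 0$. The triple $(s,t,u)$ is \emph{admissible} for $G(n,m)$ if, along some sequence $\delta \to 0$, there are sets $P \subset B(0,1)$ and $G \subset G(n,m)$ with $\gamma_{n,m}(G) \gtrapprox 1$, and probability measures $\mu_{V}$, $V \in G$, with $\spt \mu_{V} \subset P$, such that
\begin{itemize}
\item[(C1)] $N(P,r) \lessapprox r^{-t}$ for $\delta \leq r \leq 1$,
\item[(C2)] $\mu_{V}(B(x,r)) \lessapprox r^{s}$ for $x \in \R^{n}$ and $r \geq \delta$,
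\item[(C3)] $N(\pi_{V}(\spt \mu_{V}),\delta) \lessapprox \delta^{-u}$.
\end{itemize}
\end{definition}

The unit ball may be replaced by any fixed ball. Moving points by $O(\delta)$, one may take $P$ finite. The measure $\mu_{V}$ also serves all planes within distance $O(\delta)$ of $V$. Therefore one may pass to a $\delta$-separated set $\calV \subset G$ with $|\calV| \gtrapprox \delta^{-m(n - m)}$. One may also replace $G$ by the union of the balls $B(V,\delta/3)$, $V \in \calV$, with a single measure attached to each ball. This disposes of all measurability questions below.

The first lemma follows the pigeonholing in \cite[\S 3.1]{O}.

\begin{lemma}\label{l:disc} Assume that $\Hd K \geq s > 0$ and $\Pd K \leq t \leq n$, and that $E := \{V : \Hd \pi_{V}(K) \leq u\}$ is not $\gamma_{n,m}$ null. Then $(s,t,u)$ is admissible. \end{lemma}

\begin{proof} Fix $0 < \epsilon < s$. By the definition of packing dimension via countable covers, a translate of $K$ has a subset $K' \subset B(0,1)$ with $\calH^{s - \epsilon}_{\infty}(K') > 0$ and $\Bd K' < t + \epsilon$. Let $j_{0}$ be so large that $\sum_{j \geq j_{0}} j^{-2}$ is smaller than both $\calH_{\infty}^{s - \epsilon}(K')$ and $\gamma_{n,m}(E)$.

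For $V \in E$, cover $\pi_{V}(K')$ by balls of radii $2^{-j}$, $j \geq j_{0}$, using at most $2^{j(u + \epsilon)}$ balls of radius $2^{-j}$. Let $K_{V}^{j}$ be the part of $K'$ which projects into the balls of radius $2^{-j}$. By subadditivity, some $j = j(V)$ satisfies $\calH^{s - \epsilon}_{\infty}(K_{V}^{j}) \geq j^{-2}$. By subadditivity again, there is $j \geq j_{0}$ such that $G := \{V \in E : j(V) = j\}$ has $\gamma_{n,m}(G) \geq j^{-2}$.

Put $\delta = 2^{-j}$, and let $P$ be the closure of $K'$. For $V \in G$, Frostman's lemma gives a probability measure $\mu_{V}$ on the closure of $K_{V}^{j}$ with $\mu_{V}(B(x,r)) \lesssim j^{2}r^{s - \epsilon}$. If $j_{0}$ is large, all the requirements of Definition \ref{d:adm} hold up to a factor $\delta^{-2\epsilon}$. Let $\epsilon \to 0$. \end{proof}

The converse holds under CH. The transfinite step in its proof is the one used by Davies \cite{Da}.

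\begin{lemma}\label{l:build} Assume CH. If $(s,t,u)$ is admissible, then there is $K \subset \R^{n}$ with $\Hd K \geq s$, $\Pd K \leq t$, and $\Hd \pi_{V}(K) \leq u$ for every $V \in G(n,m)$. \end{lemma}

\begin{proof} We first arrange that $G = G(n,m)$. Choose $\eta = o(1)$ with $\gamma_{n,m}(G) \geq \delta^{\eta}$ and $\delta^{-\eta} \geq \log^{2}(1/\delta)$. A given plane avoids $\lceil \delta^{-2\eta} \rceil$ independent random rotations of $G$ with probability at most $\exp(-\delta^{-\eta})$. So, for some choice of the rotations, the rotated copies of $G$ cover a $\delta$-net of $G(n,m)$. Replace $P$ by the union of its corresponding copies.

After rescaling and rounding, we have the following for each $k \geq 1$. There are an arbitrarily large integer $\ell_{k}$, a set $P_{k} \subset 2^{-\ell_{k}}\Z^{n} \cap [0,1)^{n}$, and probability measures $\mu_{k,V}$ on $P_{k}$ for all $V \in G(n,m)$, which satisfy (C1)--(C3) at scale $2^{-\ell_{k}}$, up to a factor $2^{\ell_{k}/k^{2}}$. Using binary digits, we view $P_{k}$ as a set of words of length $\ell_{k}$ in the alphabet $\{0,1\}^{n}$.

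Let $W_{k}$ consist of the words of length $\lceil \ell_{k}/k \rceil$ whose $j$th letter is zero unless $\lfloor js/n \rfloor > \lfloor (j - 1)s/n \rfloor$. The number of their prefixes of length $j$ is comparable to $2^{js}$. Let $\lambda_{k}$ be the uniform measure on $W_{k}$. Let $X \subset [0,1]^{n}$ be the set of points with an expansion in $W_{1}P_{1}W_{2}P_{2}\cdots$. We choose $\ell_{k}$ increasing so fast that the number $b_{k}$ of letters preceding $P_{k}$ lies in $[\ell_{k}/k,2\ell_{k}/k]$. For $b_{k} \leq j < b_{k + 1}$, the errors accumulated in the first $j$ letters have logarithm at most $\sum_{i \leq k} (b_{i}/i + O(1)) = o(j)$. Hence $\Bd X \leq t$. Moreover, for any planes $V_{1},V_{2},\ldots$, the measure $\mu$ on $X$ induced by $\lambda_{1} \times \mu_{1,V_{1}} \times \lambda_{2} \times \mu_{2,V_{2}} \times \cdots$ satisfies
\begin{equation}\label{prodmeasure} \mu(B(x,2^{-j})) \leq 2^{-js + o(j)}. \end{equation}

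Let $X_{k,V} \subset X$ consist of the points with an expansion whose $P_{k}$-word lies in $\spt \mu_{k,V}$. Then
\[ N(\pi_{V}(X_{k,V}),2^{-b_{k} - \ell_{k}}) \lesssim 2^{nb_{k}}2^{\ell_{k}(u + 1/k^{2})} = 2^{\ell_{k}(u + o(1))}. \]
Therefore $X_{V} := \limsup_{k} X_{k,V}$ satisfies $\Hd \pi_{V}(X_{V}) \leq u$. If $\mathcal{W} \subset G(n,m)$ is countable, choose a sequence $(V_{k})$ in which every element of $\mathcal{W}$ occurs infinitely often. By \eqref{prodmeasure}, the set $\bigcap_{V \in \mathcal{W}} X_{V}$ has Hausdorff dimension at least $s$.

Using CH, list the planes as $(V_{\xi})_{\xi < \omega_{1}}$, and the $G_{\delta}$ sets of dimension less than $s$ as $(Y_{\xi})_{\xi < \omega_{1}}$. Pick $x_{\xi} \in \bigcap_{\zeta \leq \xi} X_{V_{\zeta}} \setminus Y_{\xi}$, and let $K := \{x_{\xi} : \xi < \omega_{1}\} \subset X$. No $Y_{\xi}$ contains $K$, so $\Hd K \geq s$. For every $V$, the set $K \setminus X_{V}$ is countable, so $\Hd \pi_{V}(K) \leq u$. \end{proof}

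Next comes a standard uniformisation lemma.

\begin{lemma}\label{l:unif} Let $\nu_{0}$ be a probability measure on a finite set, and let $\calQ_{1},\ldots,\calQ_{J}$ be partitions of this set into at most $\delta^{-C}$ atoms each. If $\delta$ is small, there is a set $\Omega$ with $\nu_{0}(\Omega) \geq 1/L$, where $L = (\log(1/\delta))^{O(J)}$, with the following property. For each $i$, the numbers $\nu_{0}(Q \cap \Omega)$, for $Q \in \calQ_{i}$ meeting $\Omega$, are within a factor $L$ of each other. \end{lemma}

\begin{proof} Discard all atoms of mass less than $\delta^{C + 1}$. By pigeonholing, there are numbers $p_{i}$ and a set $\Omega_{1}$ of mass $\tau \geq (\log(1/\delta))^{-2J}$ such that $p_{i} \leq \nu_{0}(Q) < 2p_{i}$ for all $Q \in \calQ_{i}$ meeting $\Omega_{1}$. There are at most $1/p_{i}$ such atoms. As long as some $Q \in \calQ_{i}$ meets the current set in a non-empty set of mass less than $\tau p_{i}/(2J)$, delete $Q$. The total mass deleted is at most $\tau/2$. Let $\Omega$ be what is left. \end{proof}

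We will apply this to countably many partitions, by letting $J \to \infty$ slowly as $\delta \to 0$. The normalised restriction $\nu$ of $\nu_{0}$ to $\Omega$ then satisfies $\nu \lessapprox \nu_{0}$. After passing to a subsequence, each partition has an exponent $d$ such that all its atoms meeting $\Omega$ have $\nu$ measure $\approx \delta^{d}$.

The following lemma is a weighted, continuous relative of Mann's sumset inequality \cite{Mann}.

\begin{lemma}\label{l:mann} Let $0 < c < 1$ and $x_{0} < x_{1}$. Let $\phi,\chi \colon [x_{0},x_{1}] \to [0,1]$ be measurable, with $x_{0}$ in the essential support of $\phi$, and $x_{1}$ in the essential support of $\chi$. Let $g \geq 0$ be measurable, with $\int_{0}^{r} g \leq cr$ for $0 \leq r \leq x_{1} - x_{0}$. Assume that
\begin{equation}\label{sumset} g(x' - x) \geq \min\{1,\phi(x) + \chi(x')\} \end{equation}
for a.e. pair $x < x'$ with $\phi(x)\chi(x') > 0$. Then $\int_{x_{0}}^{x_{1}} (\phi + \chi) \leq c(x_{1} - x_{0})$. \end{lemma}

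\begin{proof} Redefine $\phi$ and $\chi$ to be $0$, and $g$ to be $1$, at the endpoints and at the points where the function in question is not approximately continuous. Now \eqref{sumset} holds for \emph{all} pairs $x < x'$ with $\phi(x)\chi(x') > 0$. Call a point \emph{red} if $\phi > 0 = \chi$ there, \emph{blue} if $\chi > 0 = \phi$, and \emph{purple} if both functions are positive.

Let $x$ be purple, and $0 < \epsilon < \min\{\phi(x),\chi(x)\}$. By approximate continuity, for all small $w > 0$ there is $y \in (x,x + w)$ with $\phi(y) > \phi(x) - \epsilon$ and $\chi(y + w) > \chi(x) - \epsilon$. Thus $g(w) \geq \min\{1,\phi(x) + \chi(x) - 2\epsilon\}$ for all small $w$. Since $c < 1$, it follows that
\begin{equation}\label{purple} \phi(x) + \chi(x) \leq c \qquad \text{at purple points.} \end{equation}

Choose $x_{0}'$ near $x_{0}$ with $\phi(x_{0}') > 0$, and $x_{1}'$ near $x_{1}$ with $\chi(x_{1}') > 0$. Choose compact subsets of the three colour classes in $[x_{0}',x_{1}']$, whose union $Z$ contains $x_{0}'$ and $x_{1}'$. By inner regularity, it suffices to prove $\int_{Z} (\phi + \chi) \leq c(x_{1} - x_{0})$ for every such $Z$. The three compact sets are at positive distance from each other. So $Z$ splits into finitely many monochromatic compact runs $Z_{1} < \cdots < Z_{k}$, where consecutive runs have different colours. The first run is not blue, and the last is not red. Write $l_{i} = \min Z_{i}$ and $r_{i} = \max Z_{i}$. Every run belongs to exactly one of the following cases.
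\begin{itemize}
\item $Z_{i}$ is purple. Then $\int_{Z_{i}} (\phi + \chi) \leq c(r_{i} - l_{i})$ by \eqref{purple}.
\item $Z_{i}$ is red and $Z_{i + 1}$ is purple. Then $\phi(x) \leq g(l_{i + 1} - x)$ on $Z_{i}$, so $\int_{Z_{i}} \phi \leq c(l_{i + 1} - l_{i})$.
\item $Z_{i}$ is blue and $Z_{i - 1}$ is purple. Symmetrically, $\int_{Z_{i}} \chi \leq c(r_{i} - r_{i - 1})$.
\item $Z_{i}$ is red and $Z_{i + 1}$ is blue; we treat these two together. We have $\phi(x) \leq g(l_{i + 1} - x)$ on $Z_{i}$, and $\chi(x') \leq g(x' - l_{i})$ on $Z_{i + 1}$. Hence
\[ \int_{Z_{i}} \phi + \int_{Z_{i + 1}} \chi \leq \int_{0}^{l_{i + 1} - l_{i}} g + \int_{l_{i + 1} - l_{i}}^{r_{i + 1} - l_{i}} g \leq c(r_{i + 1} - l_{i}). \]
\end{itemize}
Each bound is $c$ times the length of a subinterval of $[x_{0},x_{1}]$, and these intervals have disjoint interiors. Summing finishes the proof. \end{proof}

The rest of this section is only needed for Theorem \ref{t:packing}. I use Falconer's formulation \cite{Fa} of dimension profiles.

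\begin{definition}[Dimension profiles]\label{d:profile} Let $\phi_{r}(x) = \min\{1,(r/|x|)^{m}\}$. The \emph{capacity} $C_{r}(F)$ of a compact set $F$ is the reciprocal of the least value of the energy $\iint \phi_{r}(x - y) \, d\mu(x) \, d\mu(y)$ over probability measures $\mu$ on $F$, with $C_{r}(\emptyset) = 0$. For any $K \subset \R^{n}$, let
\[ \Pd^{m} K := \inf\left\{ \sup_{i} \limsup_{r \to 0} \frac{\log C_{r}(F_{i})}{-\log r} : K \subset \bigcup_{i = 1}^{\infty} F_{i}, \ F_{i} \text{ compact} \right\}. \]
\end{definition}

\begin{lemma}\label{l:cap} Let $P \subset \R^{n}$ be finite, $0 < \delta < 1$, and $u,\epsilon > 0$. There are sets $R \subset P$ and $G_{\mathrm{bad}} \subset G(n,m)$ with $C_{\delta}(R) \leq \delta^{-u - 4\epsilon}$ and $\gamma_{n,m}(G_{\mathrm{bad}}) \lesssim \delta^{\epsilon}$, and with the following property. If $V \notin G_{\mathrm{bad}}$, and $S \subset P \setminus R$ satisfies $N(\pi_{V}(S),\delta) \leq \delta^{-u}$, then $|S| \leq \delta^{\epsilon}|P|$. \end{lemma}

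\begin{proof} Start with counting measure on $P$. As long as the support of the current measure has capacity larger than $\delta^{-u - 4\epsilon}$, choose a probability measure $\mu_{i}$ on this support with energy at most $\delta^{u + 4\epsilon}$. Subtract the largest multiple $c_{i}\mu_{i}$ which leaves a non-negative measure. The support shrinks at each step, so the process stops. Let $R$ be the final support. Then $\sum c_{i} \leq |P|$, and $\sum c_{i}\mu_{i}$ agrees with counting measure on $P \setminus R$.

Let $\calE_{i}(V) := (\mu_{i} \times \mu_{i})\{(x,y) : |\pi_{V}(x - y)| \leq 2\delta\}$. By \cite[Lemma 3.11]{Mat95}, we have $\int \calE_{i} \, d\gamma_{n,m} \lesssim \delta^{u + 4\epsilon}$. For $S$ as in the statement, Cauchy--Schwarz gives $\mu_{i}(S)^{2} \leq \delta^{-u}\calE_{i}(V)$. Thus
\[ |S| \leq \delta^{-u/2}\sum_{i} c_{i}\calE_{i}(V)^{1/2}. \]
The right hand side does not depend on $S$, and its integral is $\lesssim \delta^{2\epsilon}|P|$. Apply Chebyshev's inequality. \end{proof}

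\section{The planar estimate}

This section proves the following proposition.

\begin{prop}\label{p:plane} Let $0 < s < 1$. If $(s,t,u)$ is admissible for $G(2,1)$, then $u \geq \Phi_{1}(s,t)$. \end{prop}

The one deep input is the theorem of Ren and Wang, whose nearly regular case is due to Orponen and Shmerkin \cite{OS}.

\begin{thm}[Ren--Wang]\label{t:RW} Let $s_{0} \in (0,1]$, $t_{0} \in (0,2]$ and $\epsilon,C > 0$. There is $\eta > 0$ such that the following holds for all small $\Delta > 0$. Let $\sigma$ be a probability measure on $[-C,C]^{2}$, and for $(v,w) \in \spt \sigma$ let $\sigma_{v,w}$ be a probability measure on $[-C,C]$. Assume that, for $\Delta \leq r \leq 1$, every $r$-ball has $\sigma$ measure at most $\Delta^{-\eta}r^{t_{0}}$, and every $r$-ball has $\sigma_{v,w}$ measure at most $\Delta^{-\eta}r^{s_{0}}$. Then
\[ N(\{(q,w + vq) : (v,w) \in \spt \sigma, \ q \in \spt \sigma_{v,w}\},\Delta) \geq \Delta^{-s_{0} - \min\{t_{0},\frac{s_{0} + t_{0}}{2},1\} + \epsilon}. \]
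\end{thm}

This is \cite[Theorem 4.1]{RW} after point-line duality, and after the usual dyadic pigeonholing which replaces Frostman measures by $(\Delta,s_{0})$-sets and $(\Delta,t_{0})$-sets.

\subsection{The branching function} Fix data as in Definition \ref{d:adm}, with $P$ finite. After a rotation, there is a $\delta$-separated set $\Theta \subset [0,1]$ with $|\Theta| \gtrapprox \delta^{-1}$, and for $\theta \in \Theta$ a measure $\mu_{\theta}$ on $P$, satisfying (C2), and (C3) for the projection $(p_{1},p_{2}) \mapsto p_{2} - \theta p_{1}$. Let $\nu_{0}$ be the distribution of $\omega = (p_{1},p_{2},\theta)$, where $\theta \in \Theta$ is uniform and $(p_{1},p_{2})$ is drawn from $\mu_{\theta}$.

Let $\D := \{(x,y,z) \in [0,1]^{3} : z \leq x + y\}$, ordered coordinatewise. For $a = (x,y,z) \in \D$ and $C \geq 1$, the \emph{box} $CR_{a}(\omega)$ is the set of $\omega' = (p_{1}',p_{2}',\theta')$ with
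\[ |p_{1}' - p_{1}| \leq C\delta^{x}, \qquad |\theta' - \theta| \leq C\delta^{y}, \qquad |p_{2}' - p_{2} - \theta(p_{1}' - p_{1})| \leq C\delta^{z}. \]
We omit $C$ if $C = 1$. Since $\delta^{x + y} \leq \delta^{z}$, boxes behave like balls: if $\omega' \in CR_{a}(\omega)$, then each of $CR_{a}(\omega)$ and $CR_{a}(\omega')$ lies in a bounded dilate of the other. Below, $C$ may change from line to line.

Define a partition $\calQ_{a}$ as follows. Cut the $p_{1}$-axis into intervals of length $\delta^{x}/2$, and the $\theta$-axis into intervals $J$ of length $\delta^{y}/2$, with left endpoints $\theta_{J}$. For $\theta \in J$, cut further according to the grid interval of length $\delta^{z}/2$ containing $p_{2} - \theta_{J}p_{1}$. The atom containing $\omega$ lies in $R_{a}(\omega)$. For $a' = (x',y',z') \in \D$, the box $CR_{a}(\omega)$ meets
\begin{equation}\label{atoms} O(\delta^{-(x' - x)_{+} - (y' - y)_{+} - (z' - z)_{+}}) \end{equation}
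atoms of $\calQ_{a'}$. Indeed, once the two intervals of $\calQ_{a'}$ have been fixed, the quantity $p_{2} - \theta_{J}p_{1}$ varies by $O(\delta^{z} + \delta^{z'})$ on the box.

Apply Lemma \ref{l:unif} to $\calQ_{a}$, $a \in \D \cap \Q^{3}$. We obtain a set $\Omega$, a measure $\nu \lessapprox \nu_{0}$, and exponents $F(a)$. By \eqref{atoms}, $F$ is non-decreasing and $1$-Lipschitz for the $\ell^{1}$ norm, and $F(0) = 0$. Extend $F$ continuously to $\D$. Every box lies between two boxes with nearby rational parameters. So, for fixed $C \geq 1$,
\begin{equation}\label{U} \nu(CR_{a}(\omega)) \approx \delta^{F(a)}, \qquad \omega \in \Omega, \ a \in \D. \end{equation}
If $a \leq a'$ and $\omega \in \Omega$, choose one point $\omega'$ of $\Omega \cap CR_{a}(\omega)$ from each atom of $\calQ_{a'}$ meeting this set. The boxes $R_{a'}(\omega')$ have bounded overlap, and lie in a bounded dilate of $R_{a}(\omega)$. Hence
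\begin{equation}\label{cover} \Omega \cap CR_{a}(\omega) \text{ is covered by } \lessapprox \delta^{F(a) - F(a')} \text{ such boxes } R_{a'}(\omega'). \end{equation}

\begin{lemma} If $a,a'$ and $a \wedge a'$ lie in $\D$, then
\begin{equation}\label{submod} F(a \vee a') + F(a \wedge a') \leq F(a) + F(a'). \end{equation}
Moreover, $F(1,0,1) \leq t$, $F(0,1,1) \leq 1 + u$, and
\begin{equation}\label{lower} F(x,y,z) \geq sx + y \qquad \text{for } (x,y,z) \in \D \text{ with } x \leq z. \end{equation}
\end{lemma}

\begin{proof} Cover $\Omega \cap R_{a \wedge a'}(\omega)$ by $a$-boxes, and also by $a'$-boxes, as in \eqref{cover}. If an $a$-box and an $a'$-box share a point $\omega' \in \Omega$, their intersection lies in $CR_{a \vee a'}(\omega')$. Thus
\[ \delta^{F(a \wedge a')} \lessapprox \delta^{2F(a \wedge a') - F(a) - F(a')}\delta^{F(a \vee a')}, \]
which gives \eqref{submod}. The two upper bounds follow from (C1) and (C3). If $x \leq z$, then on $R_{a}(\omega)$ the point $(p_{1},p_{2})$ is confined to a ball of radius $O(\delta^{x})$, and $\theta$ to an interval of length $2\delta^{y}$. So (C2) gives \eqref{lower}. \end{proof}

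\subsection{Derivatives on the face $z = x + y$} By \eqref{submod}, the increment $F(x_{2},y,z) - F(x_{1},y,z)$, where $x_{1} < x_{2}$, is non-increasing in $(y,z)$, as long as $(x_{1},y,z) \in \D$. For all $x$ outside a null set, $\partial_{x}F(x,y',z')$ exists for all rational $y',z' \in [0,1]$ with $z' < x + y'$. For such $x$, and for $0 < y \leq 1 - x$, define
\[ \alpha(x,y) := \inf\{\partial_{x}F(x,y',z') : y',z' \in \Q \cap [0,1], \ y' < y, \ z' < x + y'\}. \]
For the other $x$, set $\alpha = 0$. Then $\alpha$ is a Borel function with values in $[0,1]$, which is non-increasing and left-continuous in $y$. The monotonicity of increments gives two comparisons. They hold whenever $x$ is not exceptional, $z' < x + y'$, and the derivative exists:
\begin{align} \partial_{x}F(x,y',z') & \geq \alpha(x,y) \quad \text{if } y' < y, \label{compA} \\ \partial_{x}F(x,y',z') & \leq \alpha(x,y) \quad \text{if } y' \geq y \text{ and } z' \geq x + y. \label{compB} \end{align}
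Define $\beta(x,y)$ in the same way, with the roles of $x$ and $y$ exchanged. It is non-increasing and left-continuous in $x$.

\begin{lemma}\label{l:diff} For a.e. $(x,y)$ with $x,y > 0$ and $x + y < 1$, the function $F$ is differentiable at $(x,y,x + y)$, relative to $\D$. Its gradient there is $(\alpha(x,y),\beta(x,y),\kappa(x,y))$ for some $\kappa(x,y) \in [0,1]$. \end{lemma}

\begin{proof} For a.e. $(x,y)$, neither coordinate is exceptional, $\alpha(x,\cdot)$ is continuous at $y$, $\beta(\cdot,y)$ is continuous at $x$, and the Lipschitz function $\psi(x',y') := F(x',y',x' + y')$ is differentiable at $(x,y)$. Fix such a point, and put $a = (x,y,x + y)$.

Let $\epsilon > 0$. By \eqref{compA}, \eqref{compB} and the continuity of $\alpha(x,\cdot)$, there are rational pairs $(y^{\pm},z^{\pm})$ with
\[ y^{-} < y < y^{+}, \qquad z^{-} < x + y < z^{+}, \qquad z^{\pm} < x + y^{\pm}, \]
such that $|\partial_{x}F(x,y^{\pm},z^{\pm}) - \alpha(x,y)| < \epsilon$. Let $(x_{1},y',z'),(x_{2},y',z') \in \D$ be within a small distance $\rho$ of $a$. The increment of $F$ between these points lies between the corresponding increments at $(y^{+},z^{+})$ and $(y^{-},z^{-})$. Since $\epsilon$ was arbitrary,
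\[ F(x_{2},y',z') - F(x_{1},y',z') = \alpha(x,y)(x_{2} - x_{1}) + o(\rho), \]
uniformly. In particular, for $(x',y',z') \in \D$ within $\rho$ of $a$,
\[ F(x',y',z') = \psi(z' - y',y') + \alpha(x,y)(x' + y' - z') + o(\rho). \]
So $F$ is differentiable at $a$, with first partial derivative $\alpha(x,y)$. By symmetry, the second one is $\beta(x,y)$. The third lies in $[0,1]$ because $F$ is non-decreasing and $1$-Lipschitz. \end{proof}

\begin{lemma}\label{l:local} At a point as in Lemma \ref{l:diff}, if $\alpha > 0$ and $\beta > 0$, then $\kappa \geq \min\{1,\alpha + \beta\}$. \end{lemma}

\begin{proof} Write $a = (x,y,z)$, with $z = x + y$. Fix $\epsilon > 0$, and let $\eta \leq \epsilon$ be given by Theorem \ref{t:RW} for $s_{0} = \alpha$ and $t_{0} = \beta + \kappa$. Choose $0 < \rho < 1 - z$ so small that $F$ differs from its linearisation at $a$ by at most $\eta\rho/4$ on $\D \cap (a + [0,\rho]^{3})$. Put $\Delta = \delta^{\rho}$. Fix $\bar{\omega} = (\bar{p}_{1},\bar{p}_{2},\bar{\theta}) \in \Omega$, and use the coordinates
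\[ q = \frac{p_{1} - \bar{p}_{1}}{\delta^{x}}, \quad v = \frac{\theta - \bar{\theta}}{\delta^{y}}, \quad h = \frac{p_{2} - \bar{p}_{2} - \bar{\theta}(p_{1} - \bar{p}_{1})}{\delta^{z}}, \quad w = h - vq. \]
They are bounded on $CR_{a}(\bar{\omega})$, and
\begin{equation}\label{coord} \delta^{-z}[p_{2}' - p_{2} - \theta(p_{1}' - p_{1})] = h' - (w + vq') = w' - w + (v' - v)q'. \end{equation}

Let $\sigma$ be the distribution of $(v,w)$ under $\nu$ conditioned on $R_{a}(\bar{\omega})$. Let $0 \leq \lambda \leq \rho$. By \eqref{coord}, the points of $R_{a}(\bar{\omega})$ with $(v,w)$ in a given $\delta^{\lambda}$-ball lie in $CR_{a + (0,\lambda,\lambda)}(\omega)$, where $\omega$ is any one of them. By \eqref{U}, the $\sigma$ measure of the ball is
\[ \lessapprox \delta^{F(a + (0,\lambda,\lambda)) - F(a)} \leq \Delta^{-\eta/2}\delta^{\lambda(\beta + \kappa)}. \]
For $(v,w) \in \spt \sigma$, choose $\omega \in \Omega \cap R_{a}(\bar{\omega})$ with these coordinates. Let $\sigma_{v,w}$ be the distribution of $q$ under $\nu$ conditioned on $R_{a + (0,\rho,\rho)}(\omega)$. In the same way, a $\delta^{\lambda}$-ball has $\sigma_{v,w}$ measure
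\[ \lessapprox \delta^{F(a + (\lambda,\rho,\rho)) - F(a + (0,\rho,\rho))} \leq \Delta^{-\eta/2}\delta^{\lambda\alpha}. \]
So Theorem \ref{t:RW} applies when $\delta$ is small.

Each $q' \in \spt \sigma_{v,w}$ comes from a point $\omega' \in \Omega \cap CR_{a}(\bar{\omega})$ with $|h' - (w + vq')| \leq \Delta$, by \eqref{coord}. By \eqref{cover}, the set $\Omega \cap CR_{a}(\bar{\omega})$ is covered by $\lessapprox \Delta^{-\alpha - \kappa - \epsilon}$ boxes with parameter $a + (\rho,0,\rho)$. On each of them, $(q,h)$ varies by $O(\Delta)$. Comparing with Theorem \ref{t:RW}, and letting $\epsilon \to 0$, we find
\[ \kappa \geq \min\{\beta + \kappa,\tfrac{1}{2}(\alpha + \beta + \kappa),1\}. \]
The first term exceeds $\kappa$. Hence $\kappa \geq \alpha + \beta$ or $\kappa \geq 1$. \end{proof}

\subsection{A monotone quantity} For $0 \leq x,y \leq z \leq 1$, write
\[ \calA_{z}(x) := \int_{0}^{x} \alpha(x',z - x') \, dx', \qquad \calB_{z}(y) := \int_{0}^{y} \beta(z - y',y') \, dy'. \]
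Both are non-increasing in $z$.

\begin{lemma}\label{l:M} There is a non-decreasing, left-continuous function $M$ on $[0,1]$, with $M(0) = 0$, such that
\begin{equation}\label{M1} F(x,y,z) \leq M(z) + \calA_{z}(x) + \calB_{z}(y), \qquad x,y \leq z \leq x + y, \end{equation}
with equality if $x + y = z$. Moreover, $M'(x + y) \geq \kappa(x,y)$ for a.e. $(x,y)$. \end{lemma}

\begin{proof} By Lemma \ref{l:diff} and Fubini, for a.e. $z$ the Lipschitz function
\[ x \mapsto F(x,z - x,z) - \calA_{z}(x) - \calB_{z}(z - x), \qquad 0 \leq x \leq z, \]
has zero derivative almost everywhere, so it is constant. For fixed $x < z$, the expression is left-continuous in $z$, by the left-continuity of $\alpha,\beta$ and dominated convergence. Hence it is constant in $x$ for every $z$. Its value $M(z)$ is left-continuous, and $M(0) = 0$. This gives the equality case of \eqref{M1}. In general, \eqref{compB} shows that
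\[ F(x,y,z) - F(z - y,y,z) \leq \int_{z - y}^{x} \alpha(x',z - x') \, dx' = \calA_{z}(x) - \calA_{z}(z - y), \]
and \eqref{M1} follows from the equality case.

Now let $z = x + y$ and $z' = z + \rho \leq 1$, with $\rho > 0$. By \eqref{compA},
\[ \calA_{z'}(x + \rho) - \calA_{z'}(x) \leq F(x + \rho,y,z) - F(x,y,z). \]
Compute $M(z)$ at $(x,y)$ and $M(z')$ at $(x + \rho,y)$. Since $\calA_{z'}(x) \leq \calA_{z}(x)$ and $\calB_{z'}(y) \leq \calB_{z}(y)$, we obtain
\[ M(z + \rho) - M(z) \geq F(x + \rho,y,z + \rho) - F(x + \rho,y,z) \geq 0. \]
At a point as in Lemma \ref{l:diff}, the middle expression equals $\kappa(x,y)\rho + o(\rho)$. \end{proof}

\begin{proof}[Proof of Proposition \ref{p:plane}] The equality case of \eqref{M1} gives
\begin{equation}\label{ends} M(1) + \calA_{1}(1) \leq t, \qquad M(1) + \calB_{1}(1) \leq 1 + u. \end{equation}
Applying \eqref{lower} and \eqref{M1} at $(x,1,1)$, we deduce that
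\begin{equation}\label{Alower} \calA_{1}(x) \geq sx - u, \qquad 0 \leq x \leq 1. \end{equation}
Put $c := (1 + s)/2$, so that $s < c < 1$ and $c - s = 1 - c$. We claim that
\begin{equation}\label{claim} M(1) \geq c - (1 - c)u/s. \end{equation}

The function $M(z) - cz$ is lower semicontinuous, so it attains its minimum over $[0,1]$ at some point $z$. It suffices to show that $M(z) - cz \geq -(1 - c)u/s$. This is clear if $z = 0$, so assume $z > 0$. On $(0,z)$, define
\[ \phi(x) := \alpha(x,z - x), \qquad \chi(x) := \beta(x,z - x), \qquad g(w) := M'(z - w). \]
By the choice of $z$, we have $\int_{0}^{r} g \leq M(z) - M(z - r) \leq cr$ for $r \leq z$. If $x < x'$, then by monotonicity $\alpha(x,z - x') \geq \phi(x)$ and $\beta(x,z - x') \geq \chi(x')$. So Lemmas \ref{l:local} and \ref{l:M}, at the point $(x,z - x')$, give \eqref{sumset} for a.e. pair $x < x'$ with $\phi(x)\chi(x') > 0$.

Let $x_{0} \in [0,z]$ be maximal such that $\phi = 0$ a.e. on $[0,x_{0}]$. Let $x_{1} \in [x_{0},z]$ be minimal such that $\chi = 0$ a.e. on $[x_{1},z]$. Then
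\[ \calA_{z}(x_{1}) + \calB_{z}(z - x_{0}) = \int_{x_{0}}^{x_{1}} (\phi + \chi) \leq c(x_{1} - x_{0}). \]
This is trivial if $x_{0} = x_{1}$, and follows from Lemma \ref{l:mann} otherwise. Now \eqref{lower} and \eqref{M1}, at $(x_{1},z - x_{0},z)$, give
\[ M(z) \geq sx_{1} + z - x_{0} - c(x_{1} - x_{0}) = z - (1 - c)(x_{0} + x_{1}) \geq cz - (1 - c)x_{0}. \]
Also $0 = \calA_{z}(x_{0}) \geq \calA_{1}(x_{0}) \geq sx_{0} - u$, so $x_{0} \leq u/s$. This proves \eqref{claim}.

Finally, \eqref{ends}--\eqref{claim} show that
\[ t \geq c - (1 - c)\frac{u}{s} + s - u = c + s - \frac{cu}{s}. \]
In other words, $u \geq s - (s/c)(t - s) = \Phi_{1}(s,t)$. \end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{t:main}} The case $s = 0$ is trivial. By Lemma \ref{l:disc}, it suffices to prove that
\begin{equation}\label{goal} u \geq \Phi_{m}(s,t) \quad \text{for every admissible triple } (s,t,u). \end{equation}

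\subsubsection*{The case $m = 1$ and $s < 1$} By Proposition \ref{p:plane}, it is enough to show that a triple admissible for $G(n,1)$, $n \geq 3$, is admissible for $G(2,1)$. Choose a random plane $W \in G(n,2)$, and a uniformly random line $V \subset W$. Equivalently, choose $V$ according to $\gamma_{n,1}$, and let $W$ be spanned by $V$ and a uniformly random unit vector $e \in V^{\perp}$. Since $s < 1$ and $|\pi_{W}(x)| \geq \max\{|\pi_{V}(x)|,|e \cdot x|\}$, the average of $|\pi_{W}(x)|^{-s}$ over $e$ is $\lesssim |x|^{-s}$.

Let $\calE(\lambda) := \iint \max\{|x - y|,\delta\}^{-s} \, d\lambda(x) \, d\lambda(y)$. By (C2), $\calE(\mu_{V}) \lessapprox 1$ for $V \in G$. So the average of $\calE(\pi_{W}\mu_{V})$ over $e$ is also $\lessapprox 1$. By Chebyshev and Fubini, there is a plane $W$ in which a proportion $\gtrapprox 1$ of all lines $V$ satisfy $V \in G$ and $\calE(\pi_{W}\mu_{V}) \lessapprox 1$. For these $V$, restrict $\pi_{W}\mu_{V}$ to the set where its potential is at most twice its energy. This set has measure at least $1/2$, and the normalised restriction satisfies (C2). The set $\pi_{W}(P)$ satisfies (C1), and (C3) persists because $\pi_{V} \circ \pi_{W} = \pi_{V}$.

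\subsubsection*{The remaining cases} We prove that $u \geq \min\{s,m\} - (t - s)$ for all $m$ and $s$. Take $P$ finite, and $\calV$ as after Definition \ref{d:adm}. Let $\nu_{0}$ be the distribution of $(V,x)$, where $V \in \calV$ is uniform and $x$ is drawn from $\mu_{V}$. Apply Lemma \ref{l:unif} to the following partitions, for rational $z \in [0,1]$: by $V$; by the grid cube of side $\delta^{z}/n$ containing $x$; and by $V$ together with the grid cube in $V$ of side $\delta^{z}/n$ containing $\pi_{V}(x)$.

For the resulting measure, let $\mu$ be the distribution of $x$, and let $\nu_{V}$ be its conditional distribution given $V$. The surviving planes form a set $\calV'$ with $|\calV'| \gtrapprox |\calV|$, and $\nu_{V} \lessapprox \mu_{V}$ for $V \in \calV'$. There are Lipschitz functions $f,p$ on $[0,1]$, vanishing at $0$, such that
\begin{equation}\label{fp} \mu(B(x,\delta^{z})) \approx \delta^{f(z)}, \qquad \pi_{V}\nu_{V}(B(y,\delta^{z})) \approx \delta^{p(z)}, \end{equation}
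for $z \in [0,1]$, and for $x,y$ in the respective supports. The upper bounds hold for all $x,y$. By (C1) and (C3), $f(1) \leq t$ and $p(1) \leq u$. Let $G'$ be the union of the balls $B(V,\delta/3)$, $V \in \calV'$, and use the measure $\nu_{V}$ for all planes in $B(V,\delta/3)$. Then $\gamma_{n,m}(G') \gtrapprox 1$, and \eqref{fp} persists on $G'$, up to constant factors in the radii.

Write $D(z) := mz - \frac{1}{2}(f(z) + p(z))$ and $D^{\ast} := \max_{[0,1]} D \geq 0$. Fix $z$, put $r = \delta^{z}$, and for $V \in G'$ consider
\[ I_{V} := r^{-m}\iint e^{-\pi|\pi_{V}(x - x')|^{2}/r^{2}} \, d\nu_{V}(x') \, d\mu(x) = \int_{V} \hat{\mu}(\xi)\overline{\hat{\nu}_{V}(\xi)}e^{-\pi r^{2}|\xi|^{2}} \, d\xi. \]
By (C2), the set $\spt \nu_{V} \subset \spt \mu$ contains $\gtrapprox r^{-s}$ points which are $3r$-separated. So its $r$-neighbourhood has $\mu$ measure $\gtrapprox \delta^{f(z) - sz}$. For $x$ in this neighbourhood, the inner integral is $\gtrapprox \delta^{p(z)}$. Therefore
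\begin{equation}\label{Ilower} \int_{G'} I_{V} \, d\gamma_{n,m}(V) \gtrapprox \delta^{f(z) + p(z) - (m + s)z} = \delta^{-2D(z) + (m - s)z}. \end{equation}

For an upper bound, we use two standard facts. A probability measure $\lambda$ on $\R^{d}$ satisfies $\int_{|\xi| \leq R} |\hat{\lambda}|^{2} \lesssim R^{d}\sup_{y} \lambda(B(y,1/R))$. Also, the $\gamma_{n,m}$ average of Lebesgue measure on $V$ is a constant multiple of $|\xi|^{m - n} \, d\xi$. Let $R = \delta^{-w} \in [1,1/r]$. By these facts, \eqref{fp} and Cauchy--Schwarz, the shell $R \leq |\xi| \leq 2R$ contributes
\[ \lessapprox (R^{m}\delta^{f(w)})^{1/2}(R^{m}\delta^{p(w)})^{1/2} = \delta^{-D(w)} \]
to the left hand side of \eqref{Ilower}. For $R > 1/r$, the contribution is $\lessapprox (Rr)^{m}e^{-(Rr)^{2}}\delta^{-D(z)}$. The ball $|\xi| \leq 1$ contributes $O(1)$. Summing over dyadic $R$, we conclude that
\[ 2D(z) - (m - s)z \leq D^{\ast}, \qquad 0 \leq z \leq 1. \]
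At a maximiser of $D$, this gives $D^{\ast} \leq \max\{m - s,0\}$. At $z = 1$, it then gives $m + s - t - u \leq \max\{m - s,0\}$. This completes the proof of \eqref{goal}, and of Theorem \ref{t:main}.

\subsection{Proof of Theorem \ref{t:sharp}} We first show that $(s,t,\Phi_{m}(s,t))$ is admissible whenever $\Phi_{m}(s,t) \geq 0$, and $m = 1$ or $s \geq m$.

\subsubsection*{The case $s \geq m$} Here $u = m + s - t \in [0,m]$. Choose Ahlfors regular compact sets $Y \subset [0,1]^{m}$ and $Z \subset [0,1]^{n - m}$, of dimensions $u$ and $t - m$. Let $P = [-1,2]^{m} \times Z$, which satisfies (C1). For $V$ near $\R^{m} \times \{0\}$, we have $V^{\perp} = \{(Av,v) : v \in \R^{n - m}\}$ for a small matrix $A$. Let $\mu_{V}$ be the image of the natural measure on $Y \times Z$ under $(w,v) \mapsto (w + Av,v)$. It is supported in $P$, and is Ahlfors regular of dimension $u + t - m = s$. Its support projects onto $\pi_{V}(Y \times \{0\})$, so (C3) holds.

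\subsubsection*{The case $m = 1$ and $s < 1$} It suffices to work in the plane. Indeed, for $x \in \R^{2} \subset \R^{n}$ we have $x \cdot e = x \cdot \pi_{\R^{2}}(e)$, and the direction of $\pi_{\R^{2}}(e)$ is uniformly distributed when $e \in S^{n - 1}$ is.

We begin with the endpoint $(s,(1 + 3s)/2,0)$. Wolff's lattice example \cite{Wo} violates (C1) at intermediate scales, so we use a version with many digits. For related nearly regular examples, see Orponen and Ren \cite{OR}. Let $\rho \to 0$, let $k \to \infty$ slowly, and put $\Delta = \rho^{k}$. For $0 < d < 1$, define
\[ S_{d}(T) := \Big\{\sum_{j = 0}^{k - 1} a_{j}\rho^{j} : a_{j} \in \rho^{d}\Z \cap [0,T]\Big\}, \qquad S_{d} := S_{d}(1). \]
We use $\lessapprox$ at scale $\Delta$; note that $\rho^{-1} \lessapprox 1$. For $\Delta \leq r \leq 1$, counting initial digits shows that $N(S_{d}(k + 1),r) \lessapprox r^{-d}$. It also shows that the uniform measure on $S_{d}$ gives mass $\lessapprox r^{d}$ to $r$-balls.

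Let $b = (1 - s)/2$ and $c = s + b = (1 + s)/2$. If $q \in S_{s}$, $v \in S_{b}$ and $w \in S_{c}$, then $w + vq$ is within $O(k\Delta)$ of $S_{c}(k + 1)$. So the set $P_{0}$ of all such points $(q,w + vq)$ satisfies $N(P_{0},r) \lessapprox r^{-s - c} = r^{-(1 + 3s)/2}$.

Since $b + c = 1$, the uniform measure on $S_{b} \times S_{c}$ gives mass $\lessapprox r$ to $r$-balls. Two points at distance $r$ have $\Delta$-close images under $(v,w) \mapsto w - \vartheta v$ for a set of $\vartheta \in [1,2]$ of length $\lesssim \Delta/r$. Averaging over $\vartheta$ and using Cauchy--Schwarz, we find $\vartheta \in [1,2]$ with
\[ N(\{w - \vartheta v : (v,w) \in S_{b} \times S_{c}\},\Delta) \gtrapprox \Delta^{-1}. \]
The map $\Pi(q,h) := (1,h)/(q + \vartheta)$ is bi-Lipschitz on bounded subsets of $\{q \geq 0\}$. It sends the line $h = w + vq$ into a line of slope $w - \vartheta v$. Put $P_{1} = \Pi(P_{0})$. If $V^{\perp}$ has slope within $\Delta$ of $w - \vartheta v$, let $\mu_{V}$ be the image of the uniform measure on $S_{s}$ under $q \mapsto \Pi(q,w + vq)$. These lines $V$ have measure $\gtrapprox 1$, and (C1)--(C3) hold with the exponents $(s,(1 + 3s)/2,0)$.

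For general $t \in [s,(1 + 3s)/2]$, write
\[ t = as + (1 - a)\frac{1 + 3s}{2}, \qquad 0 \leq a \leq 1, \]
so that $\Phi_{1}(s,t) = as$. If $a = 1$, any Ahlfors $s$-regular set will do. Otherwise, define $\delta$ by $\delta^{1 - a} = \Delta$. Let $Y$ be a maximal $\delta^{a}$-separated subset of a fixed compact Ahlfors $s$-regular set in the plane. Put $P = Y + \delta^{a}P_{1}$, and convolve the uniform measure on $Y$ with the rescaled measures $\mu_{V}$. Then (C2) holds, and (C3) holds with $u = as$. Finally, $N(P,\delta^{z}) \lessapprox \delta^{-\ell(z)}$, where $\ell(0) = 0$, and $\ell$ has slope $s$ on $[0,a]$ and slope $(1 + 3s)/2$ on $[a,1]$. Since $\ell$ is convex and $\ell(1) = t$, we get (C1).

\subsubsection*{Conclusion} Let $s,t$ be as in Theorem \ref{t:sharp}. Choose $t' \in [s,t]$ with $u := \Phi_{m}(s,t') = \max\{\Phi_{m}(s,t),0\}$. Lemma \ref{l:build} gives a set $K_{0}$ with $\Hd K_{0} \geq s$ and $\Pd K_{0} \leq t'$, all of whose projections have dimension at most $u$. If $\Hd K_{0} > s$, then Lemma \ref{l:disc} and \eqref{goal} would give $u \geq \Phi_{m}(s',t') > \Phi_{m}(s,t')$ for some $s'$ slightly larger than $s$. Hence $\Hd K_{0} = s$. Let $K$ be the union of $K_{0}$ and a compact set with Hausdorff dimension $0$ and packing dimension $t$.

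\subsection{Proof of Theorem \ref{t:packing}} By \cite[Theorem 1.1(iii)]{Fa}, every compact set $F$ and every $V$ satisfy $\Bd \pi_{V}(F) \leq \limsup_{r \to 0} \log C_{r}(F)/(-\log r)$. Hence $\Pd \pi_{V}(K) \leq \Pd^{m} K$ for every $V$. For the converse, assume that
\[ E := \{V : \Pd \pi_{V}(K) < u\} \]
is not null. We must show that $\Pd^{m} K \leq u$. Since $\Pd^{m}$ is countably stable, we may assume that $K \subset [0,1)^{n}$. Let $P_{k}^{0} := 2^{-k}\Z^{n} \cap [0,1)^{n}$. For $x \in K$, let $x_{k} \in P_{k}^{0}$ be the corner of the dyadic cube of side $2^{-k}$ containing $x$.

For $V \in E$, cover $\pi_{V}(K)$ by an increasing sequence of bounded sets $F_{V,i}$ with $\Bd F_{V,i} < u$. Let $S_{k}(V)$ consist of the points of $P_{k}^{0}$ which project into $F_{V,i(k)}(\sqrt{n}\,2^{-k})$, where $i(k) \to \infty$ slowly, depending on $V$. Then
\begin{itemize}
\item[(a)] $N(\pi_{V}(S_{k}(V)),2^{-k}) \leq 2^{ku}$ for all large $k$,
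\item[(b)] every $x \in K$ satisfies $x_{k} \in S_{k}(V)$ for all large $k$.
\end{itemize}

Fix $\epsilon > 0$. Suppose that the sets $P_{k}^{j}$ have been defined for some $j \geq 0$ and all $k$. Apply Lemma \ref{l:cap} to $P_{k}^{j}$, with $\delta = 2^{-k}$, to obtain $R_{k}^{j} \subset P_{k}^{j}$ and a set of bad planes. By Borel--Cantelli, some $V_{j} \in E$ is bad for only finitely many $k$. Define
\[ P_{k}^{j + 1} := S_{k}(V_{j}) \cap (P_{k}^{j} \setminus R_{k}^{j}). \]
By (a), we have $|P_{k}^{j + 1}| \leq 2^{-k\epsilon}|P_{k}^{j}|$ for all large $k$. If $J > n/\epsilon$, it follows that $P_{k}^{J} = \emptyset$ for all large $k$. By (b), every $x \in K$ therefore satisfies $x_{k} \in R_{k} := \bigcup_{j < J} R_{k}^{j}$ for all large $k$. So $K$ is covered by the compact sets
\[ F_{l} := \bigcap_{k \geq l} \big(R_{k} + [0,2^{-k}]^{n}\big), \qquad l \geq 1. \]

A probability measure on $R_{k}$ gives mass at least $1/J$ to some $R_{k}^{j}$. Hence $C_{2^{-k}}(R_{k}) \leq J^{2}2^{k(u + 4\epsilon)}$. The kernel $\phi_{r}(x - y)$ changes by a bounded factor if $r$ is doubled, or if $x,y$ are moved by $O(r)$. Therefore $C_{r}(F_{l}) \lesssim J^{2}r^{-u - 4\epsilon}$ for $r \leq 2^{-l}$. Thus $\Pd^{m} K \leq u + 4\epsilon$, and we let $\epsilon \to 0$.

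It remains to deduce \eqref{FH}. Intersecting a sequence of nearly optimal covers in Definition \ref{d:profile}, we find a Borel set $B \supset K$ with $\Pd^{m} B = \Pd^{m} K$. Then $\Pd \pi_{V}(K) = \Pd \pi_{V}(B)$ for a.e. $V$. For Borel sets, \eqref{FH} follows from \eqref{MM} and the bound of Falconer and Howroyd \cite{FH1}; see also \cite[\S 1.2]{Fa}. Its right hand side is non-decreasing in $s$ and $t$, so \eqref{FH} holds for $K$.

\subsection{Proof of Theorem \ref{t:ME}} By the isomorphism theorem for standard probability spaces, (ME) also applies to $\gamma_{n,m}$. Suppose that $E$ is a Borel set of positive measure, and that $\Hd \pi_{V}(K) < \min\{\Hd K,m\}$ for all $V \in E$. For $V \in E$, choose a $G_{\delta}$ set $N_{V} \subset V$ which contains $\pi_{V}(K)$ and has the same Hausdorff dimension. Write $\pi_{V}^{-1}(N_{V}) = \bigcap_{i} U_{V,i}$, with $U_{V,i} \subset \R^{n}$ open. Extend $\gamma_{n,m}$ to a measure $\bar{\gamma}$ on a $\sigma$-algebra $\Sigma$ which contains the countably many sets
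\[ E_{i,B} := \{V \in E : B \subset U_{V,i}\} \quad \text{and} \quad E_{u} := \{V \in E : \Hd N_{V} < u\}. \]
Here $B$ ranges over balls with rational centre and radius, and $u$ over $\Q$. Then
\[ \{(V,x) : V \in E, \ \pi_{V}(x) \in N_{V}\} = \bigcap_{i} \bigcup_{B} E_{i,B} \times B \]
is measurable for the product of $\Sigma$ and the Borel $\sigma$-algebra. Consequently,
\[ K' := \{x \in \R^{n} : \pi_{V}(x) \in N_{V} \text{ for $\bar{\gamma}$ a.e. } V \in E\} \]
is a Borel set, and it contains $K$.

Choose a rational $0 < u < \min\{\Hd K,m\}$ with $\bar{\gamma}(E_{u}) > 0$. By Frostman's lemma, $K'$ carries a compactly supported probability measure $\mu$ with finite $u$-energy. By Fubini, $\pi_{V}\mu(N_{V}) = 1$ for $\bar{\gamma}$ a.e. $V \in E$. By \cite[Chapter 9]{Mat95}, $\pi_{V}\mu$ has finite $u$-energy for all $V$ outside a Borel set of $\gamma_{n,m}$ measure zero. So some $V \in E_{u}$ has both properties. Then $\Hd N_{V} \geq u$, which contradicts $V \in E_{u}$.

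\begin{thebibliography}{99}

\bibitem{Open} G. Barmpalias, S. Gao, J. He, T. Kihara, A. Nies, T. Slaman, C.-M. Tran, D. Turetsky, P. Welch, L. Yu and H. Zhang, \emph{Open problems in mathematical logic}, arXiv:2608.26628.

\bibitem{Ca} T. J. Carlson, \emph{Extending Lebesgue measure by infinitely many sets}, Pacific J. Math. 115 (1984), 33--45.

\bibitem{CPZ} A. Cohen, C. Pohoata and D. Zakharov, \emph{Lower bounds for incidences}, Invent. Math. (2025).

\bibitem{Da} R. O. Davies, \emph{Two counterexamples concerning Hausdorff dimensions of projections}, Colloq. Math. 42 (1979), 53--58.

\bibitem{DW} C. Demeter and H. Wang, \emph{Szemer\'edi--Trotter bounds for tubes and applications}, arXiv:2406.06884.

\bibitem{Fa} K. J. Falconer, \emph{A capacity approach to box and packing dimensions of projections of sets and exceptional directions}, arXiv:1901.11014.

\bibitem{FH1} K. J. Falconer and J. D. Howroyd, \emph{Projection theorems for box and packing dimensions}, Math. Proc. Cambridge Philos. Soc. 119 (1996), 287--295.

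\bibitem{FH2} K. J. Falconer and J. D. Howroyd, \emph{Packing dimensions of projections and dimension profiles}, Math. Proc. Cambridge Philos. Soc. 121 (1997), 269--286.

\bibitem{FJ} J. B. Fiedler and Z. Jing, \emph{Projections of sets with optimal oracles onto $k$-planes}, arXiv:2604.06119.

\bibitem{FS} J. B. Fiedler and D. M. Stull, \emph{Universal sets for projections}, arXiv:2411.16001.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019), 1844--1863.

\bibitem{LS} N. Lutz and D. M. Stull, \emph{Projection theorems using effective dimension}, Inform. and Comput. 297 (2024), 105137.

\bibitem{Mann} H. B. Mann, \emph{On the number of integers in the sum of two sets of positive integers}, Pacific J. Math. 1 (1951), 249--253.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of plane sets of fractional dimensions}, Proc. London Math. Soc. (3) 4 (1954), 257--302.

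\bibitem{Mat75} P. Mattila, \emph{Hausdorff dimension, orthogonal projections and intersections with planes}, Ann. Acad. Sci. Fenn. Ser. A I Math. 1 (1975), 227--244.

\bibitem{Mat95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{O} T. Orponen, \emph{Combinatorial proofs of two theorems of Lutz and Stull}, Math. Proc. Cambridge Philos. Soc. 171 (2021); arXiv:2002.01743.

\bibitem{OR} T. Orponen and K. Ren, \emph{On the projections of almost Ahlfors regular sets}, preprint, 2024.

\bibitem{OS} T. Orponen and P. Shmerkin, \emph{Projections, Furstenberg sets, and the $ABC$ sum-product problem}, arXiv:2301.10199.

\bibitem{RW} K. Ren and H. Wang, \emph{Furstenberg sets estimate in the plane}, arXiv:2308.08819.

\bibitem{Ri} L. Richter, \emph{Co-analytic counterexamples to Marstrand's projection theorem}, arXiv:2301.06684.

\bibitem{St} D. M. Stull, \emph{Optimal oracles for point-to-set principles}, arXiv:2101.11152.

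\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem{Wo} T. Wolff, \emph{Recent work connected with the Kakeya problem}, in Prospects in mathematics (Princeton, NJ, 1996), Amer. Math. Soc., 1999, 129--162.

\end{thebibliography}

\end{document}
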